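# The higher-dimensional three-gap problem and Littlewood's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the values of a linear form modulo one have a bounded number of distinct gaps. For simplices, balls, and all other convex bodies without parallel facets, we prove the converse of the Boshernitzan–Dyson theorem. For such bodies we also prove the converse of a theorem of Haynes and Marklof, so that Littlewood's conjecture becomes equivalent to a gap statement. For boxes with arbitrary side lengths we give an exact Diophantine criterion in every dimension, and we show that the exceptional set has dimension zero.

## 1. Introduction

Throughout, $d\ge2$ and $\alpha\in\mathbb R^d$ is *independent*, meaning that $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb Q$. We write $\|\cdot\|$ for the distance to the nearest integer and $|\cdot|$ for the sup norm. A *convex body* is a bounded convex set with nonempty interior. Its *facets* are the $(d-1)$-dimensional faces of its closure.

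Let $G(\alpha,D)$ be the number of distinct gap lengths determined on $\mathbb R/\mathbb Z$ by the points $m\cdot\alpha$, $m\in D\cap\mathbb Z^d$. Put
$$D_T=\operatorname{diag}(T_1,\dots,T_d)D,\qquad G(\alpha;N)=G\Big(\alpha,\prod_i[0,N_i)\Big)\quad(N\in\mathbb N^d).$$
The vector $\alpha$ is *badly approximable* if $\inf_{m\neq0}|m|^d\|m\cdot\alpha\|>0$. Littlewood's conjecture asserts that, for $d=2$, one always has
$$\liminf_{n\to\infty}\ n\|n\alpha_1\|\cdots\|n\alpha_d\|=0.\tag{L}$$

### Previous results

In dimension one there are at most three gap lengths. Erdős asked whether $G(\alpha;(N,N))$ is unbounded for every independent pair [GS]. The following is known.

* Boshernitzan and Dyson showed that $\sup_{R\ge1}G(\alpha,RD)<\infty$ for every convex body $D$ when $\alpha$ is badly approximable. Bleher, Homma, Ji, Roeder and Shen published the proof and asked whether the converse holds [B+, Question 1.11]. Their motivating case is the simplex, which describes the level spacings of the quantum harmonic oscillator.
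* Berthé and Kim [BK] showed that the converse fails for the square. They also constructed explicit pairs with unboundedly many gaps.
* Haynes and Marklof proved unboundedness for almost every $\alpha$. They also proved that if a convex body $D$ contains some cube $[0,\varepsilon)^d$ and $\sup_{T_i\ge1}G(\alpha,D_T)=\infty$, then (L) holds [HM, Theorem 3]. They expected the exceptional $\alpha$ to have a concise characterisation. Haynes had asked, in the language of patch frequencies, whether (L) conversely implies unboundedness for rectangles [A+, §2.4].
* Haynes [H] recently proved that $\sup_NG(\alpha;N)=\infty$ when $1,\alpha_1,\alpha_2$ is a basis of a real cubic field.

### New results

**Theorem 1.** *Let $D\subset\mathbb R^d$ be a convex body with no two parallel facets, for example a simplex or a strictly convex body.*

*(a) $\sup_{R\ge1}G(\alpha,RD)<\infty$ if and only if $\alpha$ is badly approximable.*

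*(b) If (L) holds, then $\sup_{T_i\ge1}G(\alpha,D_T)=\infty$. If $D$ contains a cube $[0,\varepsilon)^d$, the two statements are equivalent.*

By [BK], the hypothesis on facets cannot be dropped from (a). Applied to the simplex as in [B+, §1.1], part (a) settles the oscillator problem. Let $\omega_0,\dots,\omega_d>0$ be rationally independent. The levels $\sum m_j\omega_j$, $m_j\ge0$, have boundedly many distinct spacings in the windows $[E,E+\omega_0)$ exactly when $(\omega_1,\dots,\omega_d)/\omega_0$ is badly approximable.

For boxes, put $\Pi(m)=\prod_i\max(1,|m_i|)$ and
$$\kappa(\alpha)=\inf\{\Pi(m)\|m\cdot\alpha\|:\ m\in\mathbb Z^d\text{ has at least two nonzero coordinates}\}.$$

**Theorem 2.** *$\sup_{N\in\mathbb N^d}G(\alpha;N)<\infty$ if and only if $\kappa(\alpha)>0$.*

**Theorem 3.** *The set of independent $\alpha\in\mathbb R^d$ with $\sup_NG(\alpha;N)<\infty$ has packing dimension zero, and hence Hausdorff dimension zero. It is empty if every bounded orbit of the diagonal group on $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ is compact, as the Cassels–Swinnerton-Dyer–Margulis conjecture predicts.*

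**Corollary 4.** *If each number $\alpha_i$ has bounded partial quotients, then $\sup_NG(\alpha;N)=\infty$ if and only if (L) holds. Moreover, the following are equivalent:*

1. *Littlewood's conjecture.*
2. *For every independent pair, the number of gaps is unbounded over the triangles $\{m,n\ge0,\ m/M+n/N<1\}$.*
3. *For every independent pair with bounded partial quotients, it is unbounded over the rectangles $[0,M)\times[0,N)$.*

Thus the gap form of Haynes's question has a positive answer when the partial quotients are bounded, which is the only case in which (L) is in doubt. In general it has a positive answer outside a set of dimension zero. We do not decide whether unbounded partial quotients force $\kappa(\alpha)=0$, and we do not characterise boundedness along squares alone.

The lattice formulation below comes from [MS] and [HM]. The use of the ends of arithmetic progressions goes back to Liang [Li] and appears in [BK]. Gap lengths forming a progression appear in [BK], [HM] and [H]. The main new step is an induction on the rank of a degenerating lattice, which produces many gaps from an arbitrary sequence of very good approximations.

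## 2. Preliminaries

Write $v=(x(v),z(v))\in\mathbb R^d\times\mathbb R$ and call $z(v)$ the *height* of $v$. Identify $\mathbb R^d$ with $\ker z$, let $e_1,\dots,e_d$ be its standard basis, and put $e_0=(0,1)$. Let
$$\Lambda=\Lambda_\alpha=\{(m,m\cdot\alpha+k):m\in\mathbb Z^d,\ k\in\mathbb Z\}.$$
By independence, $z$ is injective on $\Lambda$.

Each lattice point in the tube $D\times\mathbb R$ has a *successor*, the next higher lattice point in the tube. The successor minus the point is a *gap vector*. The number of gap vectors is $G(\alpha,D)$. More generally, for a discrete subgroup $\Gamma\subset\mathbb R^{d+1}$ and $t\in D$, put
$$F_\Gamma(D,t)=\min\{z(v):v\in\Gamma,\ z(v)>0,\ t+x(v)\in D\}\in(0,\infty].$$
Call $t$ *generic* if $t+x(\Gamma)$ misses $\partial D$.

We write $\lambda_j$ for successive minima, and we pass to subsequences freely. Limits of subgroups are taken in the Chabauty topology, which is metrizable. We use Mahler's compactness theorem in the following standard form. If $\lambda_1(\Gamma_n)\gg1$, then a subsequence converges to a discrete group $\Gamma$. There are then linear maps $\phi_n:\operatorname{span}\Gamma\to\mathbb R^{d+1}$, tending to the inclusion, such that $\phi_n\Gamma\subset\Gamma_n$ and the least length in $\Gamma_n\setminus\phi_n\Gamma$ tends to infinity. If the $\Gamma_n$ have rank $k$ and their covolumes in their spans tend to infinity, then $\operatorname{rank}\Gamma<k$.

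**Lemma 2.1.** *Let $\Lambda_n\to\Gamma$ with $\Gamma$ discrete, and let $D$ be a convex body. Let $P_n\subset\mathbb R^d$ be invariant under $x(\Lambda_n)$ and $o(1)$-dense. If $F_{\Lambda_n}(D,\cdot)$ takes at most $K$ values on $D\cap P_n$, then $F_\Gamma(D,\cdot)$ takes at most $K$ finite values at generic points.*

*Proof.* Let $t$ be generic with $h=F_\Gamma(D,t)<\infty$, and take $t_n\in P_n$ tending to $t$. For large $n$, every $w\in\Lambda_n$ with $t_n+x(w)\in D$ and $|z(w)|\le h+1$ has the form $\phi_nv$, with $v$ in a fixed finite set. For these $v$, genericity shows that $t_n+x(\phi_nv)\in D$ if and only if $t+x(v)\in D$.

Among the $v$ with $t+x(v)\in D$ and $z(v)=0$, choose $v_n$ with $\phi_nv_n$ highest. Then $F_{\Lambda_n}(D,t_n+x(\phi_nv_n))\to h$. So $K+1$ distinct values for $\Gamma$ would give $K+1$ distinct values for $\Lambda_n$. ∎

Let $\Lambda_n$ be lattices and $V_n$ subspaces of a fixed dimension $r\in[1,d]$. Call $(\Lambda_n,V_n)$ *isolated* if

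* $V_n$ is spanned by vectors of $\Lambda_n$ of bounded length, and
* the least length in $\Lambda_n\setminus V_n$ tends to infinity.

Since $\Lambda_n\cap V_n$ then has bounded covering radius in $V_n$,
$$\operatorname{dist}(\Lambda_n\setminus V_n,V_n)\to\infty.\tag{1}$$
If $\Lambda_n\to\Gamma$ with $\Gamma$ discrete of rank $r\in[1,d]$, the spaces $V_n=\phi_n(\operatorname{span}\Gamma)$ are isolated. If $\lambda_{r+1}/\lambda_r\to\infty$, the span of the first $r$ minima is isolated after scaling by $1/\lambda_r$.

**Lemma 2.2.** *Let $(\Lambda_n,V_n)$ be isolated, where $\Lambda_n=\operatorname{diag}(T_1^{-1},\dots,T_d^{-1},h)\Lambda$ with $T_i,h>0$ depending on $n$.*

*(a) If all $T_i\ge1$, then $e_0\notin V_n$ for large $n$.*

*(b) By multiplying $z$ by factors $\ge1$, we can arrange that $z|_{V_n}$ has norm one while keeping isolation.*

*Proof.* (a) The lattice $\Lambda_n$ is generated by vectors within distance $1$ of $\mathbb Re_0$. If $e_0\in V_n$, then (1) puts all these generators in $V_n$, which is impossible.

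(b) Let $\theta_n\in(0,1]$ be the norm of $z|_{V_n}$. Multiplying $z$ by $1/\theta_n$ preserves lengths on $V_n$ and shortens no vector. ∎

We also record a classical transference statement (see [CS] for $d=2$).

**Lemma 2.3.** *If $\inf_{m\ne0}\Pi(m)\|m\cdot\alpha\|>0$, then (L) fails.*

*Proof.* The unimodular lattices $\operatorname{diag}(T_1^{-1},\dots,T_d^{-1},\prod T_i)\Lambda$ with $T_i\ge1$ have $\lambda_1\gg1$. By compactness their duals have $\lambda_1>c$ for some $c>0$. Given $n$, Dirichlet's theorem provides $q=kn$ with $1\le k\ll1$ and all $\|q\alpha_i\|\le c$. Taking $T_i=c/\|q\alpha_i\|$ gives $q/\prod T_i>c$. Hence
$$k^{d+1}n\prod\|n\alpha_i\|\ge q\prod\|q\alpha_i\|>c^{d+1}.\qquad∎$$

## 3. Proof of Theorem 1

Let $\mathcal T$ be either $\{(R,\dots,R):R\ge1\}$ or $[1,\infty)^d$. For $m\neq0$, let $T(m)$ be the least $T\in\mathcal T$ with $T_i\ge|m_i|$ for all $i$. Suppose that
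$$G(\alpha,D_T)\le K\quad(T\in\mathcal T),\qquad \inf_{m\ne0}\ \|m\cdot\alpha\|\prod_iT_i(m)=0.$$
We show that $D$ has two parallel facets. Together with Lemma 2.3 and the quoted theorems of Boshernitzan–Dyson and Haynes–Marklof, this proves Theorem 1.

Let $\mathcal F$ consist of the lattices $\operatorname{diag}(T_1^{-1},\dots,T_d^{-1},h)\Lambda$ with $T\in\mathcal T$ and $h>0$. Each has at most $K$ gap vectors for $D$. Let $\mathcal L$ be the set of discrete limits of members of $\mathcal F$. It is closed under discrete limits and under the maps
$$g_{R,h}(x,z)=(x/R,hz),\qquad R\ge1,\ h>0.$$

**Step 1: a limit of minimal rank.** Among the $m\ne0$ with $\|m\cdot\alpha\|\prod T_i(m)<\varepsilon$, choose one minimising the integer $\prod T_i(m)$. Take $T=T(m)$ and $h=1/\|m\cdot\alpha\|$. The resulting lattice has covolume greater than $1/\varepsilon$, and minimality gives $\lambda_1=1$. Letting $\varepsilon\to0$, we find a group in $\mathcal L$ with rank between $1$ and $d$.

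Choose $\Gamma\in\mathcal L$ of least positive rank $r\le d$. By Lemma 2.2(b), we may assume that $z\not\equiv0$ on $\Gamma$. The group $\Gamma\cap\ker z=\lim_{h\to\infty}g_{1,h}\Gamma$ lies in $\mathcal L$ and has smaller rank, so it is zero. Put $V=\operatorname{span}\Gamma$ and $W=V\cap\ker z$. Then $\dim W=r-1$.

**Step 2: every section $\overline D\cap(t+W)$, $t\in\overline D$, has dimension $r-1$.** We may assume $r\ge2$. We first claim that, for some $c>0$,
$$\psi(v):=\max(1,|x(v)|)^{r-1}|z(v)|\ge c\qquad(0\neq v\in\Gamma).\tag{2}$$
Given $v\neq0$, replace it by a nonzero vector of least $|z|$ among those with $|x|\le\max(1,|x(v)|)$. This does not increase $\psi$. Put $R=\max(1,|x(v)|)$ and $h=1/|z(v)|$. Then $g_{R,h}\Gamma$ has $\lambda_1=1$ and covolume $\gg1/\psi(v)$. If (2) failed, a limit of these groups would have rank between $1$ and $r-1$, a contradiction.

By (2), the groups $g_{R,R^{r-1}}\Gamma$ have $\lambda_1\gg1$. Their covolumes are bounded. Along a sequence $R\to\infty$ they therefore converge to a lattice $\Gamma'$ in $W\times\mathbb R$ whose nonzero vectors satisfy $|x|^{r-1}|z|\ge c$.

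It follows that the lattices $\{(x/\rho,\rho^{r-1}z):(x,z)\in\Gamma'\}$, $\rho>0$, have bounded covering radius. Hence, for every nonempty open $S\subset W$ and every half-line $I$, each coset of $\Gamma'$ in $W\times\mathbb R$ meets $S\times I$. In particular, $F_{\Gamma'}(D,\cdot)$ is finite on $\operatorname{int}D$.

The group $\Gamma'$ is a limit of lattices $\Lambda_n\in\mathcal F$ with $\min_iT_i\to\infty$. Lemma 2.1, with $P_n=x(\Lambda_n)$, gives $H<\infty$ such that $F_{\Gamma'}(D,\cdot)\le H$ at all generic points.

Fix $t\in\operatorname{int}D$ and put $S=\{y\in W:t+y\in\operatorname{int}D\}$. For almost every $y\in W$, the set $t+y+x(\Gamma')$ misses $\partial D$. For such $y$ and any $s$, the coset $(y,s)+\Gamma'$ meets $S\times(-\infty,0)$. From any point of the coset over $S$ we can pass to a higher one over $S$, rising by at most $H$. So the coset meets $S\times[0,H]$. Therefore
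$$H\operatorname{vol}_W(S)\ge\operatorname{covol}(\Gamma').$$
Volumes of sections of a compact set are upper semicontinuous, so this lower bound extends to all $t\in\overline D$.

**Step 3: the projection along $W$ has two parallel facets.** Let $\pi$ be the orthogonal projection of $\mathbb R^d$ onto $W^\perp$, and put $D'=\pi(\overline D)$. If $r=d$, then $D'$ is an interval, and its endpoints are the required facets. Assume $r<d$.

Take $\Lambda_n\in\mathcal F$ converging to $\Gamma$, with isolated spaces $V_n\to V$. Divide $\Lambda_n$ by scalars tending to infinity sufficiently slowly. Then $\Lambda_n\in\mathcal F$ and (1) still holds. In addition, $x(\Lambda_n)$ is $o(1)$-dense in $\mathbb R^d$, and $\Lambda_n\cap V_n$ is $o(1)$-dense in $V_n$. We may assume that the $x$-components of the gap vectors converge to points of a finite set $Q$.

Put $W_n=V_n\cap\ker z$, so that $W_n\to W$. By Lemma 2.2(a),
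$$V_n=W_n\oplus\mathbb R(\theta_nf_n,1),$$
where $\theta_n>0$ and $f_n\perp W_n$ is a Euclidean unit vector. Assume $f_n\to f\in W^\perp$.

Call the sets $p+V_n$, $p\in\Lambda_n$, *sheets*. On a sheet, height is an increasing affine function of $f_n\cdot x$. So a sheet meets the tube $D\times\mathbb R$ in a bounded interval of heights. By (1), the intervals of different sheets are disjoint for large $n$. Consequently, within the tube, *the successor of the highest lattice point of a sheet is the lowest lattice point of another sheet.*

We need one observation. Let $p_n$ be lattice points in the tube with $x(p_n)\to t$, and suppose the line $\pi t+\mathbb Rf$ meets $\operatorname{int}D'$. Let $a_n$ be the highest lattice point in the tube on the sheet of $p_n$. Then $\pi x(a_n)$ tends to the endpoint, in direction $f$, of the chord $D'\cap(\pi t+\mathbb Rf)$.

Indeed, any limit point $a$ of $x(a_n)$ lies in $\overline D\cap(t+W+\mathbb Rf)$. Any $t'\in\operatorname{int}D\cap(t+W+\mathbb Rf)$ is a limit of $x$-components of lattice points on the same sheets, so $f\cdot a\ge f\cdot t'$. The points $\pi t'$ fill the open chord, which proves the observation. In the same way, the lowest points give the opposite endpoint.

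Write
$$D'=\{u+sf:u\in\Omega,\ g_-(u)\le s\le g_+(u)\},$$
where $\Omega$ is a convex body in $W^\perp\cap f^\perp$, the function $g_-$ is convex and $g_+$ is concave. Write $\pi Q=\{u_j+s_jf\}_j$ with $u_j\perp f$.

Given $u\in\operatorname{int}\Omega$, choose lattice points whose $x$-components tend to a point of $\operatorname{int}D$ lying over $u$. Apply the observation to the highest points of their sheets, and then to the successors of those points. We find $j$ such that either $u+u_j\in\partial\Omega$, or
$$u+u_j\in\operatorname{int}\Omega\quad\text{and}\quad g_+(u)+s_j=g_-(u+u_j).\tag{3}$$
Remove from $\operatorname{int}\Omega$ the closed nowhere dense sets $\partial\Omega-u_j$. The remaining open set is covered by the finitely many relatively closed sets defined by (3), so one of them contains a ball. On that ball, (3) equates a concave function with a convex one. Both are therefore affine, with the same linear part. This gives two parallel facets of $D'$.

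By Step 2, their preimages in $\overline D$ are parallel faces of dimension $(d-r)+(r-1)=d-1$. ∎

## 4. Boxes: bounded gaps imply $\kappa(\alpha)>0$

In this section a *box* is a product of $d$ nondegenerate compact intervals. We begin with two ways of producing many gaps.

**Lemma 4.1.** *For each $k\ge1$ there is $L=L(d,k)$ with the following property. Suppose a lattice $\Gamma\subset\mathbb R^{d+1}$ contains $v=(1,\dots,1)$, and all its vectors of length at most $L$ lie in $\mathbb Zv$. Then $F_\Gamma(B,\cdot)$ takes more than $k$ values for some box $B$.*

*Proof.* Put $b=d(k+1)$, $J=5^d$, $\rho_0=Jb$ and $L=4\rho_0+1$. Write $\mathbf 1=x(v)$, and define
$$\nu(w)=\min_{s\in\mathbb R}\sum_{i=1}^d|x_i(w)-s|,\qquad\zeta(w)=z(w)-x_1(w).$$
Both depend only on $w$ modulo $\mathbb Rv$, and $\nu$ is a norm on $\mathbb R^d/\mathbb R\mathbf 1$. The class $w+\mathbb Zv$ contains a vector of length at most $1+\max(\nu(w),|\zeta(w)|)$. Hence
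$$w\in\Gamma\setminus\mathbb Zv,\quad\nu(w)\le4\rho_0\quad\Longrightarrow\quad|\zeta(w)|>4\rho_0.\tag{4}$$

Let $\mu(\rho)=\min\{|\zeta(w)|:w\in\Gamma\setminus\mathbb Zv,\ \nu(w)\le\rho\}$, which exists by Minkowski's theorem. We claim that $\mu(\rho)=\mu(\rho+b)$ for some $\rho\in[\rho_0,2\rho_0-b]$. This is the usual packing argument for best approximations (compare [La]). Otherwise there are $w_1,\dots,w_J\in\Gamma$ with $\nu(w_j)\le2\rho_0$ and
$$\mu(\rho_0)>\zeta(w_1)>\dots>\zeta(w_J)>0.$$
Their differences have $\nu>\rho_0$. Comparing volumes gives $J\le5^{d-1}$, a contradiction.

Fix such a $\rho$, and choose $w\in\Gamma$ with $\nu(w)\le\rho$ and $\zeta(w)=\mu(\rho+b)$. The minimum defining $\nu(w)$ is attained at the upper median $s$ of the numbers $x_i(w)$. At least two of these numbers are at most $s$. Replace $w$ by $w-\lceil s\rceil v$ and put $y=x(w)$. Then $\sum_l|y_l|\le\rho+d$, and $y_i,y_j\le0$ for some $i\ne j$.

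Let $B=\prod_lI_l$, where
$$I_i=[y_i-k,0],\qquad I_j=[y_j,k],\qquad I_l=[\min(0,y_l),\max(0,y_l)+k]\quad(l\ne i,j).$$
For $p=0,\dots,k$, the box $B_p=B+pe_i$ contains $0$, $p\mathbf 1$ and $y$. Its side lengths sum to at most $\rho+b\le2\rho_0$. In particular $|z-\zeta|\le2\rho_0$ on $B_p\times\mathbb R$, and (4) gives $z(w)>2\rho_0>k$.

We claim that $w$ is the successor of $pv$ in $B_p\times\mathbb R$. Suppose $u\in\Gamma$ lies in this tube and $p<z(u)<z(w)$. The $i$-th coordinate excludes $u\in\mathbb Zv$, and the $j$-th coordinate excludes $u\in w+\mathbb Zv$. Both $\nu(u)$ and $\nu(u-w)$ are at most $\rho+b$, so
$$|\zeta(u)|\ge\zeta(w),\qquad|\zeta(u)-\zeta(w)|\ge\zeta(w).$$
Thus $\zeta(u)\le-\zeta(w)$ or $\zeta(u)\ge2\zeta(w)$. Since $\zeta(w)>4\rho_0$, this gives $z(u)<0$ or $z(u)>z(w)$, a contradiction.

Hence $F_\Gamma(B,p\mathbf 1-pe_i)=z(w)-p$ for $p=0,\dots,k$. ∎

**Lemma 4.2.** *Let $\Gamma$ be a discrete subgroup with span $V$. Suppose that $W=V\cap\ker z$ is not a coordinate subspace, and that no vector of $\Gamma\cap\ker z$ has two or more nonzero coordinates. Then for each $k$ there is a box $B$ such that $F_\Gamma(B,\cdot)$ takes at least $k$ finite values at generic points.*

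*Proof.* Let $I=\{i:e_i\in W\}$, and let $J$ be its complement in $\{1,\dots,d\}$. Then $W=\mathbb R^I\oplus W'$, where $0\ne W'\subset\mathbb R^J$ contains no $e_j$. So some form $\sum_{j\in J}\xi_jx_j$ with every $\xi_j\ne0$ vanishes on $W$. After a diagonal change of the $x$-coordinates, assume that every $\xi_j=1$. Choose $C$ larger than the covering radius of $\Gamma$ in $V$, and such that
$$\Big|\sum_{j\in J}x_j\Big|\le C|z|\quad\text{on }V.\tag{5}$$

Approximating widely spaced points of $W'$ gives $v_1,v_2,\dots\in\Gamma$ with $|x_I(v_l)|\le C$, $|z(v_l)|\le C$ and distinct $x_J(v_l)$. Their heights are distinct. Otherwise a difference would lie in $W$ and have nonzero $W'$-component, hence at least two nonzero coordinates. Taking differences, we find vectors $v\in\Gamma$ with $|x_I(v)|\le2C$ and arbitrarily small positive height.

Let $\Omega=[-3C,3C]^I\times[0,\infty)^J$. For $t\in\Omega$ and $h>0$, inequality (5) shows that only finitely many $v\in\Gamma$ satisfy $t+x(v)\in\Omega$ and $|z(v)|\le h$. So $F_\Gamma(\Omega,t)$ is well defined and positive.

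For $v$ as above, $F_\Gamma(\Omega,t)\le z(v)$ whenever $|t_I|\le C$ and all $t_j$, $j\in J$, are large. Therefore $F_\Gamma(\Omega,\cdot)$ takes infinitely many finite values at generic points. Choose $k$ generic points with distinct finite values. Take $B=\Omega\cap[-R,R]^d$, with $R$ large and outside a countable set, so that both the values and genericity are preserved. ∎

Now assume $\sup_NG(\alpha;N)=K_0<\infty$. For a box $B$ and $t\in B$, the set $(B-t)\cap\mathbb Z^d$ is a translate of one of at most $2^d$ discrete boxes. So $F_\Lambda(B,\cdot)$ takes at most $K=2^dK_0$ values.

The same bound holds for $g\Lambda$ whenever $g$ is invertible and diagonal with positive last entry. It also holds for every subtuple of $\alpha$, as we see by taking the other $N_i$ equal to $1$.

Define a *degeneration of rank $r$* to be an isolated sequence $(\Lambda_n,V_n)$ with $\dim V_n=r$ and $e_0\notin V_n$, where $\Lambda_n=g_n\Lambda$ for positive diagonal matrices $g_n$. Call it *axial* if $r=1$ and, for all large $n$, the line $V_n$ lies in one of the planes $\mathbb Re_i+\mathbb Re_0$.

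**Proposition 4.3.** *Every degeneration is axial.*

*Proof.* We use induction on $r$.

Let $r=1$, and let $v_n$ be the generator of $\Lambda_n\cap V_n$ with positive height. If the degeneration is not axial, we may assume that $x(v_n)$ has a fixed support of size at least two. Restrict to the corresponding subtuple of $\alpha$, and apply the diagonal map sending $v_n$ to $(1,\dots,1)$. Its entries are bounded away from zero, so vectors off this line still have length tending to infinity. Lemma 4.1 then contradicts the bound $K$.

Now let $r\ge2$. We normalise the sequence in three steps, each of which preserves isolation, and then reach a contradiction.

*(i) We may assume that $W_n=V_n\cap\ker z$ converges to a subspace $W$ that is not a coordinate subspace.*

First, $W_n$ contains no $e_i$. Indeed, $g_n^{-1}V_n$ is rational with respect to $\Lambda$. If it contained $e_i=(e_i,\alpha_i)-\alpha_ie_0$, the irrationality of $\alpha_i$ would force it to contain $e_0$.

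Suppose $W_n\to\mathbb R^I$, and let $J$ be the complement of $I$. Then $W_n$ is a graph $x_J=M_nx_I$, where $M_n$ has operator norm $\eta_n>0$ and $\eta_n\to0$. Multiply $x_I$ by $\eta_n$. The new spaces $W_n$ are the graphs of $M_n/\eta_n$. They converge to the graph of a nonzero map, which is not a coordinate subspace.

Bounded vectors stay bounded under this rescaling. Conversely, if the image of a vector $(x_I,x_J,z)\in\Lambda_n$ is bounded, the vector is at bounded distance from $(x_I,M_nx_I,0)\in V_n$. By (1), it lies in $V_n$ for large $n$. So isolation is preserved.

*(ii) We may also assume that $V_n\to V$, with $z\not\equiv0$ on $V$ and $V\cap\ker z=W$.*

This follows from Lemma 2.2(b), which does not change $W_n$.

*(iii) We may also assume that $\lambda_1(\Lambda_n)\gg1$.*

Scale so that $\lambda_r=1$. By induction there is no degeneration of rank $2,\dots,r-1$. So the ratios $\lambda_{k+1}/\lambda_k$ are bounded for $2\le k<r$, and $\lambda_2\gg1$.

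Suppose the shortest vectors $w_n$ have lengths $\varepsilon_n\to0$. By the case $r=1$, we may assume that $w_n\in\mathbb Re_i+\mathbb Re_0$ for a fixed $i$, and that $w_n/\varepsilon_n\to w$. Let $y$ denote the coordinate $z$ if $z(w)\ne0$, and the coordinate $x_i$ otherwise. Then $|y(w_n)|\asymp\varepsilon_n$.

Complete $w_n$ to a basis of $V_n$ by bounded lattice vectors. Subtracting integer multiples of $w_n$ with coefficients $O(1/\varepsilon_n)$, arrange that these vectors have $|y|\le\varepsilon_n$. Now multiply the coordinate $y$ by $1/\varepsilon_n$. The basis stays bounded, no vector is shortened, and $w_n$ acquires length $\asymp1$. So isolation is preserved and $\lambda_1\gg1$.

This map fixes the second summand of $V_n=\mathbb Rw_n\oplus(V_n\cap\ker y)$. Hence the new limit space is $\mathbb Re_0\oplus W$ if $y=z$, and is $V$ if $y=x_i$. In both cases (i) and (ii) persist.

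*Conclusion.* We now have $\Lambda_n\to\Gamma$, with $\Gamma$ discrete and spanning $V$. By Lemma 2.1 (with $P_n=\mathbb R^d$) and Lemma 4.2, the group $\Gamma_0=\Gamma\cap\ker z$ contains a vector $u$ with at least two nonzero coordinates. Its rank lies between $1$ and $r-1$.

Multiply $z$ by factors $H_n\to\infty$, chosen so that $H_nz(\phi_nv)\to0$ for all $v\in\Gamma_0$. The resulting lattices converge to $\Gamma_0$. The rescaled spaces $\phi_n(\operatorname{span}\Gamma_0)$ are isolated and do not contain $e_0$, so they form a degeneration of smaller rank. It is not axial, because these spaces contain the rescaled vectors $\phi_nu$. This contradicts the induction hypothesis. ∎

Finally, suppose $\kappa(\alpha)=0$. After restricting to a subtuple of size at least two, we have a sequence of vectors $m$ with all coordinates nonzero and $\Pi(m)\|m\cdot\alpha\|\to0$. The lattices
$$\operatorname{diag}(|m_1|^{-1},\dots,|m_d|^{-1},\|m\cdot\alpha\|^{-1})\Lambda$$
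contain a vector $(\pm1,\dots,\pm1)$, and their covolumes tend to infinity. Along a subsequence, $\lambda_r$ is bounded and $\lambda_{r+1}\to\infty$ for some $r\in[1,d]$. By Lemma 2.2(a), the spans of the first $r$ minima form a degeneration. They contain $(\pm1,\dots,\pm1)$, so the degeneration is not axial. This contradiction proves $\kappa(\alpha)>0$.

## 5. Boxes: $\kappa(\alpha)>0$ implies bounded gaps

Let $\kappa=\kappa(\alpha)\in(0,\tfrac12]$. Constants in this section depend only on $d$ and $\kappa$. Fix $N\in\mathbb N^d$, put $P=\prod N_i$, and write the largest gap as $H/P$.

**Lemma 5.1.** *If $H$ is sufficiently large, there is $(ae_i,\delta)\in\Lambda$ with $0<|a|\ll N_i/H$ and $|\delta|\ll1/P$.*

*Proof.* We use Khinchine's flatness theorem (see [KL]) in the following form. If an open box with side lengths $\ell_j$, in dimension at most $d+1$, misses a lattice, then some nonzero dual vector $(\eta_j)$ satisfies $|\eta_j|\ell_j\le C_d$ for all $j$.

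Put $\rho=\kappa/(5d)$ and $I=\{i:N_i\ge C_d/\rho\}$. Then $\prod_{i\in I}N_i\gg P\ge H$, so $I\ne\emptyset$. We work with the subtuple indexed by $I$. Its point set is a subset of the original one, so it has a gap of length at least $H/P$. Its lattice therefore misses a box
$$\prod_{i\in I}(-\tfrac12,N_i-\tfrac12)\times(h,h+H/P).$$
We obtain integers $q\ge0$ and $p_i$, not all zero, such that the numbers $\xi_i=q\alpha_i-p_i$ satisfy
$$|\xi_i|\le C_d/N_i\le\rho,\qquad q\le C_dP/H.$$
Since $\rho<1$, we have $q>0$, and so every $\xi_i\ne0$.

Put $Q=\prod_{i\in I}(\rho/|\xi_i|)\gg P$. For large $H$ we have $Q\ge2q$. There are at least $Q$ integer vectors with $0\le m_i\le\rho/|\xi_i|$, and each has $|m\cdot\xi|\le d\rho$. At least $Q/q$ of them have the same value of $m\cdot p$ modulo $q$. The difference of a suitable pair of these is a vector $m\neq0$ such that $\delta=m\cdot\xi/q$ satisfies
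$$(m,\delta)\in\Lambda,\qquad\Pi(m)\le Q,\qquad|\delta|\le\frac{2d\rho/q}{Q/q-1}\le\frac{4d\rho}{Q}\ll\frac1P.$$
As $\Pi(m)|\delta|<\kappa$, we must have $m=ae_i$. Finally,
$$|a|=\frac{q|\delta|}{|\xi_i|}\ll q\prod_{j\in I\setminus\{i\}}|\xi_j|\ll\frac{N_i}{H}.\qquad∎$$

Put $\eta=2^{-d-1}\kappa$. We claim that either $G(\alpha;N)\ll1$, or there is $w=(ae_i,\delta)\in\Lambda$ with $a\neq0$, $\delta>0$ and
$$|a|H\le CN_i,\qquad\delta P\le C,\qquad|a|\delta P\le2\eta N_i,\tag{6}$$
where $C\ll1$.

If $H$ exceeds a suitable constant $H_1$, Lemma 5.1 gives (6). Suppose instead that $H\le H_1$ and $G(\alpha;N)>H_1/\eta+1$. Then two gap vectors differ by some $(m,\delta)$ with $0<\delta\le\eta/P$ and $|m_j|<2N_j$. Here $m\ne0$ and $\Pi(m)\delta\le2^d\eta<\kappa$. So $m=ae_i$, and (6) holds again.

Assume (6) with $i=1$. We may take $w$ primitive. The form $\zeta=z-\delta x_1/a$ vanishes on $w$. Put $\sigma=N_1/(|a|P)$. By (6), every gap vector $u$ satisfies
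$$|\zeta(u)|\le H/P+\delta N_1/|a|\le2C\sigma.$$

*Gap vectors in different cosets of $\mathbb Zw$ have $\zeta$-values at least $\eta\sigma$ apart.* Suppose not. The coset of their difference contains a vector $v=(m,z)$ with
$$0<m_1\le|a|,\qquad|m_j|<2N_j\ \ (j>1),\qquad|z|<\eta\sigma+\delta\le3\eta\sigma.$$
Then $\Pi(m)|z|\le3\cdot2^{d-1}\eta<\kappa$, so $m=m_1e_1$. It follows that $a\zeta(v)=az-\delta m_1$ is an integer. Its absolute value is less than $\eta N_1/P<1$, so it is zero. Hence $v\in\mathbb Zw$, a contradiction.

Thus the gap vectors occupy at most $4C/\eta+1$ cosets.

*Each coset contains at most three gap vectors.* At most one has height in $(0,\delta]$. Suppose a gap vector $u$ with $z(u)>\delta$ starts above a point $p$ of the discrete box. Then neither $p+ae_1$ nor $p+x(u)-ae_1$ lies in the box, since either would give a point of intermediate height. Each of $p_1$ and $p_1+x_1(u)$ is therefore confined to a fixed set of $|a|$ consecutive integers. So $x_1(u)$ lies in a fixed interval of length less than $2|a|$, which allows at most two vectors in each coset.

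Hence $G(\alpha;N)\ll1$, and Theorem 2 is proved. ∎

*Proof of Corollary 4.* Suppose each $\alpha_i$ has bounded partial quotients and $G(\alpha;N)$ is bounded. Theorem 2 then gives $\inf_{m\ne0}\Pi(m)\|m\cdot\alpha\|>0$, so (L) fails by Lemma 2.3. The other direction is [HM, Theorem 3]. The equivalence of 1–3 follows from this and Theorem 1(b), because (L) is well known to hold for dependent pairs and for pairs with unbounded partial quotients. ∎

## 6. Proof of Theorem 3

If $\kappa(\alpha)>0$, then $\kappa(\alpha_i,\alpha_j)>0$ for all $i\neq j$. Packing dimension zero is preserved by projections and finite products, so it suffices to treat $d=2$. Fix $c\in(0,\frac12]$, and let $E$ be the set of independent pairs with $\kappa\ge c$.

Let $X$ be the space of unimodular lattices in $\mathbb R^3$. For $\mathbf t=(s,t)$ and $\mathbf u\in\mathbb R^2$, put
$$a(\mathbf t)=\operatorname{diag}(2^{-s},2^{-t},2^{s+t}),\qquad U(\mathbf u)(x,z)=(x,z+\mathbf u\cdot x).$$
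Conjugation by $a(\mathbf t)$ multiplies $u_1$ by $2^{2s+t}$ and $u_2$ by $2^{s+2t}$.

We use the following theorem of Einsiedler, Katok and Lindenstrauss [EKL, Theorem 10.1].

> Let $\Sigma\subset\mathbb R^2$ be an open cone and $\mathbf t\in\Sigma$. The set of points of $X$ with bounded $a(\Sigma)$-orbit meets each unstable manifold of $a(\mathbf t)$ in a set of Hausdorff dimension zero.

It does not apply directly to $\Lambda_\alpha$, since $\kappa\ge c$ gives no lower bound for vectors with $x_1x_2=0$. We go around the resulting cusp excursions and apply the theorem to limit lattices.

For $\alpha\in E$, the lattice $a(s,t)\Lambda_\alpha$ has two properties.

* **(P1)** Every vector with $x_1x_2\ne0$ satisfies $|x_1x_2z|\ge c$.
* **(P2)** Its intersections with the planes $x_1=0$ and $x_2=0$ have covolumes $2^s$ and $2^t$.

**Lemma 6.1.** *There is a compact set $\mathcal C_0\subset X$ with the following property. Each $\alpha\in E$ admits a sequence $\mathbf t_j=(s_j,t_j)\in\mathbb Z_{\ge0}^2$ with*
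$$a(\mathbf t_j)\Lambda_\alpha\in\mathcal C_0,\qquad|\mathbf t_{j+1}-\mathbf t_j|\le1,\qquad\min(s_j,t_j)\to\infty,\qquad s_j+t_j\ge\tfrac23j-2.$$

*Proof.* For $s,t\ge0$, any two vectors $v,v'\in a(s,t)\Lambda_\alpha$ of length at most $c/2$ are dependent. Indeed, by (P1), each of $v$, $v'$ and $v+v'$ has $x_1x_2=0$. Two of them, and hence all three, lie in the same plane $x_i=0$. Now apply (P2).

Follow the diagonal $s=t\ge0$. Wherever $\lambda_1<c/2$, the responsible primitive vector $v\in\Lambda_\alpha$ has exactly one nonzero $x$-coordinate, say $x_1$. The set on which $|a(s,t)v|<c/2$ has the form $\{s>\sigma_0,\ s+t<2\sigma_1\}$, with $0<\sigma_0<\sigma_1<\infty$. Replace the diagonal segment crossing this set by the broken line
$$(\sigma_0,\sigma_0)\to(\sigma_0,2\sigma_1-\sigma_0)\to(\sigma_1,\sigma_1).$$
Along it $|a(s,t)v|=c/2$, so $\lambda_1=c/2$ by the first paragraph. Use the symmetric detour if the nonzero coordinate is $x_2$.

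The replaced segments are disjoint and locally finite. In the sup norm, each detour is three times as long as its segment, and $s+t$ makes its full increase on the first leg. Along the resulting path, $\lambda_1\ge c/2$ and $\min(s,t)\to\infty$. After arclength $\tau$ we have $s+t\ge2\tau/3$. Sample the path at integer times and round down. ∎

Let $Y\subset X$ be the closed set of all limits of lattices $a(s_n,t_n)\Lambda_{\alpha^{(n)}}$ with $\alpha^{(n)}\in E$ and $\min(s_n,t_n)\to\infty$.

**Lemma 6.2.** *Every $y\in Y$ has bounded orbit under some open cone. For each $y_0\in X$, the set $\{\mathbf u:U(\mathbf u)y_0\in Y\}$ has Hausdorff dimension zero.*

*Proof.* Each $y\in Y$ satisfies (P1). Moreover, $y\cap\{x_2=0\}$ has rank at most one. Otherwise it contains two independent vectors with $x_1\ne0$. By (P1), their approximants have $x_2=0$ exactly, which contradicts (P2) as $t_n\to\infty$. Likewise $y\cap\{x_1=0\}$ has rank at most one.

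Suppose $y$ has no nonzero vector on the $x_2$-axis. The cone $\Sigma_1=\{s<0,\ 2s+t>0\}$ expands both $x_1$ and $z$. So it keeps the nonzero vectors of these two cyclic groups away from zero, and (P1) controls all other vectors. Hence $a(\Sigma_1)y$ is bounded.

Symmetrically, if $y$ has no nonzero vector on the $x_1$-axis, its orbit under $\Sigma_2=\{t<0,\ s+2t>0\}$ is bounded. If $y$ has nonzero vectors on both axes, its orbit under $\{s,t<0\}$ is bounded.

The last case occurs for $U(\mathbf u)y_0$ for only countably many $\mathbf u$. Each of $\Sigma_1$ and $\Sigma_2$ expands both $u_1$ and $u_2$, so the theorem of [EKL] applies to the other two cases. ∎

A *$\mathbf t$-cell* is a rectangle of the standard dyadic grid with sides $2^{-2s-t}\times2^{-s-2t}$. If $\alpha$ lies in the cell with lower left corner $\beta$, then
$$a(\mathbf t)\Lambda_\alpha=U(\mathbf u)\,a(\mathbf t)\Lambda_\beta,$$
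where $\mathbf u\in[0,1]^2$ is the rescaled position of $\alpha$ in the cell. Put $\mathcal C=U([-1,0]^2)\mathcal C_0$ and fix $\varepsilon>0$.

For $y\in\mathcal C$, the set $\{\mathbf u\in[0,1]^2:U(\mathbf u)y\in Y\}$ is compact and has dimension zero. Cover it by finitely many open squares of sides $2^{-3n_i}$, with integers $n_i\ge1$, such that
$$\sum_i4(2n_i+1)^2\,2^{-\varepsilon n_i}\le1.\tag{7}$$
By the definition of $Y$, the same squares cover the rescaled part of $E$ in any cell for which $a(\mathbf t)\Lambda_\beta$ is close enough to $y$ and $\min(s,t)$ is large enough.

Compactness of $\mathcal C$ now gives constants $t_*$ and $n_*$ with the following property. Call a cell *good* if $a(\mathbf t)\Lambda_\beta\in\mathcal C$ and $\min(s,t)\ge t_*$. In every good cell, $E$ is covered by rectangles $R_i$ homothetic to the cell, with ratios $2^{-3n_i}$ satisfying (7) and $n_i\le n_*$.

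We form a tree of good cells. The children of a good $\mathbf t$-cell are, for each $i$, the good $\mathbf t'$-cells meeting $R_i$ with $|\mathbf t'-\mathbf t|\le n_i$. Give these children label $n_i$ and weight $2^{-\varepsilon n_i}$. Such cells have sides at least as long as those of $R_i$, so there are at most four for each $\mathbf t'$. By (7), the children have total weight at most one.

Fix a root, and stop each branch when its labels first sum to at least $J$. The products of the weights along the stopped branches sum to at most one. Hence there are at most $2^{\varepsilon(J+n_*)}$ stopped branches.

Let $\alpha\in E$. By Lemma 6.1, the $\mathbf t_j$-cell containing $\alpha$ is good for all $j\ge j_0(\alpha)$. Take the $\mathbf t_{j_0}$-cell as root. From the $\mathbf t_j$-cell, choose $R_i\ni\alpha$ and pass to the $\mathbf t_{j+n_i}$-cell containing $\alpha$. This defines a branch. When it is stopped, its cell has diameter at most $4\cdot2^{-2J/3}$.

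So the points $\alpha$ with a given root form a set of upper box dimension at most $3\varepsilon/2$. There are countably many roots, and $\varepsilon$ is arbitrary, so $E$ has packing dimension zero. Taking $c=1/2,1/3,\dots$ and using Theorem 2 proves the first assertion.

For the second assertion, suppose $\alpha\in E$, and let $A=a(\mathbb R^2)$. By Lemma 6.1, $\overline{A\Lambda_\alpha}$ contains some $y\in Y$. By Lemma 6.2, $y$ has bounded orbit under an open cone. A limit point of this orbit along an interior ray has bounded $A$-orbit, which is compact by the assumed conjecture.

Lindenstrauss and Weiss [LW] proved that an $A$-orbit in $X$ whose closure contains a compact orbit is itself compact or dense. The orbit $A\Lambda_\alpha$ is not compact, because $e_0\in\Lambda_\alpha$. It is not dense, by (P1). So $E$ is empty. ∎
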